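\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[hmargin=1in, vmargin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Lap}{\mathcal{L}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}
\title[Optimal constants in the Ingham and Fatou-Riesz theorems]{Optimal Tauberian constants in the theorems of Ingham and Fatou-Riesz}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{40E05, 42A05, 44A10}
\keywords{Ingham Tauberian theorem; Fatou-Riesz theorem; Tauberian constants; Bohr inequality; Beatty sequences}

\begin{abstract}
Debruyne and Vindas proved that $\pi/(2\lambda)$ is the optimal constant in Ingham's Tauberian theorem for Laplace transforms that are regular on the segment $(-i\lambda,i\lambda)$. We characterize the optimal constant for an arbitrary open set of regularity containing the origin, decide exactly when it is smaller than $\pi/(2\lambda)$, and compute it explicitly for periodic unions of segments. This gives the optimal constant in the finite form of the Fatou-Riesz theorem for power series, for every arc $|\arg z|<\lambda$. It is a series built from the sequence $\lfloor j\pi/\lambda\rfloor$, and it is smaller than $\pi/(2\lambda)$ unless $\pi/\lambda$ is an integer. We also find the optimal constants under unequal and one-sided Tauberian bounds.
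\end{abstract}

\maketitle

\section{Introduction}

This article sharpens the following finite form of Ingham's Tauberian theorem, due to Debruyne and Vindas \cite[Thm.~1.2]{DV}.

\begin{theorem}\label{thDV}
Let $\rho\in L^{\infty}[0,\infty)$ and $b\in\mathbb{C}$, and assume that
\begin{equation}\label{eqG}
\frac{\Lap\{\rho;s\}-b}{s}
\end{equation}
has local pseudofunction boundary behavior on $(-i\lambda,i\lambda)$. Then
\[
\limsup_{x\to\infty}\left|\int_0^x\rho(u)\dd u-b\right|\le\frac{\pi}{2\lambda}\limsup_{x\to\infty}|\rho(x)|,
\]
and no smaller constant is admissible.
\end{theorem}

The boundary hypothesis, recalled in Section \ref{secpre}, holds if $\Lap\{\rho;s\}$ continues analytically through the segment and $b=\Lap\{\rho;0\}$. In that case Ingham \cite{Ingham} had the constant $6/\lambda$, and Korevaar \cite{Kor82} and Zagier \cite{Zagier} had $2/\lambda$. Chirre and Helfgott \cite{CH1,CH2} have recently obtained effective versions with optimal constants for Dirichlet series.

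These results use one symmetric segment, whereas the set of regularity is often larger. The basic instance is the Fatou-Riesz theorem \cite[Chap.~III]{Korbook}: if a power series $F(z)$ is regular on the arc $|\arg z|<\lambda$, then $F(e^{-s})$ is regular on a periodic union of segments. Theorem \ref{thDV} yields the constant $\pi/(2\lambda)$ for power series, and we know of no better one in the literature. We shall see that it is almost never optimal.

For an open set $U\subseteq\R$ containing $0$, put
\[
\kappa(U)=\sup\{|f(0)|:\ f\in L^\infty(\R)\text{ is Lipschitz},\ \|f'\|_\infty\le1,\ \hat f=0\text{ on }U\}.
\]
For $0<\lambda\le\pi$, let $x_j=\lfloor j\pi/\lambda\rfloor+\frac12$ for $j\ge1$, let $\mathcal{X}_\lambda$ be the set of those numbers $\frac12,\frac32,\frac52,\dots$ that are not among the $x_j$, and define
\begin{equation}\label{eqC}
P_\lambda(x)=\prod_{j=1}^{\infty}\Big(1-\frac{x^2}{x_j^2}\Big),\qquad
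\mathfrak{C}(\lambda)=\frac1\pi\sum_{x\in\mathcal{X}_\lambda}\frac{P_\lambda(x)}{x\sin\lambda x}.
\end{equation}
We will show that this series has positive terms and converges. Our main result is the following.

\begin{theorem}\label{thmain}
Let $U\ni0$ be open, let $\rho\in L^\infty[0,\infty)$, and assume that \eqref{eqG} has local pseudofunction boundary behavior on $iU$. Then
\begin{equation}\label{eqmain}
\limsup_{x\to\infty}\left|\int_0^x\rho(u)\dd u-b\right|\le\kappa(U)\limsup_{x\to\infty}|\rho(x)|.
\end{equation}
The constant is optimal, even for Laplace transforms that continue analytically through $iU$. Moreover:
\begin{enumerate}
\item[(i)] If $U\supseteq(-\lambda,\lambda)$, then $\kappa(U)\le\pi/(2\lambda)$, with strict inequality if and only if $U$ contains an odd multiple of $\lambda$.
\item[(ii)] If $U=(-\lambda,\lambda)+(2\pi/\delta)\Z$, where $\delta,\lambda>0$ and $\delta\lambda\le\pi$, then $\kappa(U)=\delta\,\mathfrak{C}(\delta\lambda)$.
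\end{enumerate}
\end{theorem}

Theorem \ref{thDV} is the case $U=(-\lambda,\lambda)$. The heart of the matter is (ii), whose proof also settles the problem for power series.

\begin{theorem}\label{thps}
Let $F(z)=\sum_{n\ge0}a_nz^n$ have bounded coefficients and let $0<\lambda\le\pi$. If $(F(z)-b)/(1-z)$ has local pseudofunction boundary behavior on the arc $\{e^{it}:|t|<\lambda\}$, then
\begin{equation}\label{eqps}
\limsup_{n\to\infty}\left|\sum_{k=0}^na_k-b\right|\le\mathfrak{C}(\lambda)\limsup_{n\to\infty}|a_n|.
\end{equation}
For every $\lambda$ the constant is optimal, even for $F$ that continue analytically through the arc. One has $\mathfrak{C}(\lambda)\le\pi/(2\lambda)$, with equality if and only if $\pi/\lambda$ is an integer.
\end{theorem}

For example, $\mathfrak{C}(2\pi/3)=2/3$ and $\mathfrak{C}(3\pi/4)=2-\sqrt2$, where Theorem \ref{thDV} gives $3/4$ and $2/3$.

Both theorems are proved in Section \ref{secproof}. The equality $\kappa((-\lambda,\lambda))=\pi/(2\lambda)$ is Bohr's inequality \cite{Bohr}, and (ii) amounts to its sharp form on the integers. We follow H\"ormander's approach \cite{Hor} to Bohr's inequality, which is to periodize and then count sign changes. The new point is the extremal sequence. A square wave fits the lattice only when $\pi/\lambda$ is an integer, and we build its substitute from a divided difference on two interlacing Beatty sets. The idea of placing nodes at integer parts comes from the solution of Tur\'an's problem on the circle by Ivanov, Gorbachev and Rudomazina \cite{IGR} and Ivanov \cite{Iv}. We have not found a closed formula for $\kappa(U)$ when $U$ is a non-symmetric interval.

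Section \ref{secgen} treats unequal bounds $-m\le\rho\le M$, and Section \ref{secone} the case $M=\infty$. To state the latter result, put $n_j=\lfloor2\pi j/\lambda\rfloor$ and
\[
R_\lambda(x)=\prod_{j=1}^\infty\Big(1-\frac{x^2}{n_j^2}\Big)\Big(1-\frac{x^2}{(n_j+1)^2}\Big),\qquad\mathfrak{K}(\lambda)=\sum_{k=1}^\infty R_\lambda(k)\qquad(0<\lambda\le\pi).
\]

\begin{theorem}\label{thone}
Let $\rho\in L^1_{loc}[0,\infty)$ and $b$ be real, and let $\Lap\{\rho;s\}$ converge for $\Re e\,s>0$. If \eqref{eqG} has local pseudofunction boundary behavior on $iU$, with $U$ as in Theorem \ref{thmain}(ii), then
\[
\limsup_{x\to\infty}\left|\int_0^x\rho(u)\dd u-b\right|\le\delta\,\mathfrak{K}(\delta\lambda)\max\Big\{-\liminf_{x\to\infty}\rho(x),0\Big\}.
\]
For real power series converging in the unit disc and satisfying the boundary hypothesis of Theorem \ref{thps}, the left side of \eqref{eqps} is at most $\mathfrak{K}(\lambda)\max\{-\liminf a_n,0\}$. Both constants are optimal, and $\mathfrak{K}(\lambda)\le\pi/\lambda-1/2$.
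\end{theorem}

The corresponding constant for a single segment is $\pi/\lambda$ \cite[Thm.~1.3]{DV}. We point out that $1/(1+2\mathfrak{K}(\lambda))$ is the Tur\'an constant determined in \cite{IGR,Iv}, so the extremal sequence behind Theorem \ref{thone} goes back to those papers. We derive it again because it is an endpoint of our family.

\section{Preliminaries}\label{secpre}

We write $\hat\phi(t)=\int\phi(x)e^{-itx}\dd x$ and $e(x)=e^{2\pi ix}$. Limits of measurable functions are essential limits. Throughout, $U$ is an open set containing $0$, $\mathcal{S}_U$ is the set of Schwartz functions $\phi$ with $\hat\phi\in\mathcal{D}(U)$, and $U_\lambda=(-\lambda,\lambda)+2\pi\Z$ for $0<\lambda\le\pi$.

A distribution $g$ on $U$ is a local pseudofunction if $\widehat{\varphi g}$ tends to $0$ at infinity for all $\varphi\in\mathcal{D}(U)$. An analytic function $G$ on $\Re e\,s>0$ has local pseudofunction boundary behavior on $iU$ if $G(\sigma+it)$ converges in $\mathcal{D}'(U)$ to such a $g$ as $\sigma\to0^+$. This property is local and is preserved under multiplication by entire functions. If $\tau$ is tempered and supported in $[0,\infty)$, then $\Lap\{\tau;s\}$ has it if and only if
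\begin{equation}\label{eqconv}
\lim_{x\to\infty}(\tau*\phi)(x)=0\qquad\text{for all }\phi\in\mathcal{S}_U;
\end{equation}
see \cite[Sect.~2]{DV}. For $H$ analytic in the unit disc, the property on the arc $\{e^{it}:|t|<\lambda\}$ means that $H(e^{-s})$ has it on $(-i\lambda,i\lambda)$, and hence on $iU_\lambda$.

We identify a sequence $v$ with the measure having mass $v_n$ at $n$, and write $\Delta v_n=v_n-v_{n-1}$. A bounded function or sequence $f$ has \emph{no spectrum in} $U$ if $\hat f=0$ on $U$, that is, if $f*\phi=0$ for all $\phi\in\mathcal{S}_U$. Taking $\phi\ge0$ shows that such an $f$ vanishes if it is non-negative or constant.

Let $K$ be either the closed unit disc $\D$ or an interval $[-m,M]$ with $0<m,M<\infty$. Denote by $\mathcal{B}(U,K)$ the class of bounded Lipschitz functions on $\R$ with $f'\in K$ a.e.\ and no spectrum in $U$. Denote by $\mathcal{A}(\lambda,K)$ the class of bounded sequences $(v_n)_{n\in\Z}$ with $\Delta v_n\in K$ and no spectrum in $U_\lambda$. Put
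\[
\kappa(U,K)=\sup_{f\in\mathcal{B}(U,K)}|f(0)|,\qquad c(\lambda,K)=\sup_{v\in\mathcal{A}(\lambda,K)}|v_0|,
\]
so that $\kappa(U)=\kappa(U,\D)$.

If $\phi\in\mathcal{S}_U$ has integral $1$ and $f\in\mathcal{B}(U,K)$, then $|f|=|f-f*\phi|\le\|f'\|_\infty\int|y\phi(y)|\dd y$. By linear interpolation the same bound applies to sequences. Both classes are therefore compact under locally uniform convergence, and the suprema are attained. The function $c(\lambda,K)$ is non-increasing in $\lambda$. It is also \emph{left-continuous}, because a pointwise limit of extremal sequences for $\lambda_r\to\lambda^-$ belongs to $\mathcal{A}(\lambda,K)$.

Rotating and taking real parts gives $c(\lambda,\D)=c(\lambda,[-1,1])$. When $K$ is an interval, the members of $\mathcal{A}(\lambda,K)$ are real, and the symmetry $v_n\mapsto-v_{-n}$ shows that $c(\lambda,K)=\max v_0$.

\section{Proof of Theorems \ref{thmain} and \ref{thps}}\label{secproof}

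\subsection{Reduction to an extremal problem}\label{subred}

\begin{lemma}\label{lemred}
Let $\tau$ vanish on $(-\infty,0)$ and be Lipschitz on $[0,\infty)$, with $\operatorname{dist}(\tau'(x),K)\to0$ as $x\to\infty$. If $\Lap\{\tau;s\}$ has local pseudofunction boundary behavior on $iU$, then $\limsup_{x\to\infty}|\tau(x)|\le\kappa(U,K)$.
\end{lemma}

\begin{proof}
If $\phi\in\mathcal{S}_U$ has integral $1$, then $\tau-\tau*\phi$ is bounded, so $\tau$ is bounded by \eqref{eqconv}. Choose $y_j\to\infty$ with $|\tau(y_j)|\to\limsup|\tau|$. By the Arzel\`a-Ascoli theorem, a subsequence of $\tau(\,\cdot+y_j)$ converges locally uniformly to a bounded function $f$. Its difference quotients lie in the closed convex set $K$. By \eqref{eqconv} and dominated convergence, $f*\phi=0$ for all $\phi\in\mathcal{S}_U$. Hence $f\in\mathcal{B}(U,K)$, and $|f(0)|=\limsup|\tau|$.
\end{proof}

\begin{lemma}\label{lemsample}
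We have $\kappa(\delta^{-1}U_\lambda,K)=\delta\,c(\lambda,K)$ for $\delta>0$ and $0<\lambda\le\pi$.
\end{lemma}

\begin{proof}
The dilation $f\mapsto\delta f(\cdot/\delta)$ reduces the claim to $\delta=1$. The piecewise linear interpolant of $v\in\mathcal{A}(\lambda,K)$ is the convolution of $v$ with a tent function, so it belongs to $\mathcal{B}(U_\lambda,K)$.

Conversely, let $f\in\mathcal{B}(U_\lambda,K)$, $\phi\in\mathcal{S}_{U_\lambda}$ and $x\in\R$. The continuous $1$-periodic function $y\mapsto\sum_nf(y+n)\phi(x-y-n)$ has Fourier coefficients $\int f(y)\phi(x-y)e(-ky)\dd y$. These vanish because $U_\lambda$ is $2\pi$-periodic. Evaluating at $y=0$ shows that $(f(n))\in\mathcal{A}(\lambda,K)$.
\end{proof}

The function \eqref{eqG} is the Laplace transform of $\tau(x)=\int_0^x\rho(u)\dd u-b$. Applying Lemma \ref{lemred} to $\tau/M$, with $M>\limsup|\rho|$, proves \eqref{eqmain}.

For a power series, let $\tau$ be linear between consecutive integers, with $\tau(0)=0$ and $\tau(n+1)=\sum_{k\le n}a_k-b$. Then $\tau'=a_n$ on $(n,n+1)$ for $n\ge1$, and
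\begin{equation}\label{eqinterp}
\Lap\{\tau;s\}=\frac{F(e^{-s})-b}{1-e^{-s}}\Big(\frac{1-e^{-s}}{s}\Big)^2.
\end{equation}
The two lemmas thus give \eqref{eqps} with the constant $c(\lambda,[-1,1])$.

\subsection{Examples showing optimality}\label{subex}
Put $Y_j=4^j$ and $g_Y(y)=e^{-y^2/Y}$.

\begin{lemma}\label{lemex}
Let $f\in\mathcal{B}(U,K)$ and $\tau(x)=\sum_{j\ge1}f(x-Y_j)g_{Y_j}(x-Y_j)$. Then $\tau$ is Lipschitz, $\operatorname{dist}(\tau'(x),K)\to0$ as $x\to\infty$, $\tau(Y_j)\to f(0)$, and $\int_0^\infty\tau(x)e^{-sx}\dd x$ continues analytically through $iU$. The same holds for sequences $f\in\mathcal{A}(\lambda,K)$, with $U=U_\lambda$ and with $\Delta\tau_n$ and $\sum_{n\ge0}\tau_ne^{-sn}$ in place of the derivative and the integral.
\end{lemma}

\begin{proof}
On $[Y_k/2,2Y_k]$ the terms with $j\ne k$, and their derivatives, contribute $o(1)$ as $k\to\infty$. Also $|g_Y'|\le Y^{-1/2}$. Hence $\tau'(x)=g_{Y_k}(x-Y_k)f'(x-Y_k)+o(1)$ on this interval. Since $K$ is convex and contains $0$, the first three assertions follow.

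For $x\le0$ we have $g_Y(x-Y)\le e^{2x-Y}$, so $\int_{-\infty}^0\tau(x)e^{-sx}\dd x$ is analytic for $\Re e\,s<2$. It therefore suffices to show that the two-sided Laplace transforms of the terms form a uniformly convergent series near each point $it_0\in iU$.

Let $s=\sigma+it$. Completing the square, we see that the transform of the term with $Y_j=Y$ has modulus at most
\[
e^{(|\sigma|+\sigma^2/4)Y}\,\big\|f*(g_Ye^{it\,\cdot})\big\|_\infty .
\]
Choose $\eta>0$ and $\chi\in\mathcal{D}(U)$ with $\chi=1$ on $[t_0-2\eta,t_0+2\eta]$. As $f$ has no spectrum in $U$, we have $f*(g_Ye^{it\,\cdot})=f*\psi$, where
\[
\hat\psi(\xi)=(1-\chi(\xi))\sqrt{\pi Y}\,e^{-Y(\xi-t)^2/4}.
\]
Uniformly for $|t-t_0|<\eta$, we have $\|\hat\psi\|_1+\|\hat\psi''\|_1=O(e^{-\eta^2Y/5})$, and so $(1+y^2)\psi(y)=O(e^{-\eta^2Y/5})$. Thus $\|f*\psi\|_\infty=O(e^{-\eta^2Y/5})$, and the series converges uniformly for $|t-t_0|<\eta$ and $|\sigma|+\sigma^2/4<\eta^2/6$. All these estimates apply equally to sequences.
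\end{proof}

Take $f$ extremal. Then $\rho=\tau'$ and $b=-\tau(0)$ show that the bound $\kappa(U,K)$ of Lemma \ref{lemred} is attained by a Laplace transform that continues analytically through $iU$. Similarly, $F(z)=(1-z)\sum_{n\ge0}\tau_nz^n$ and $b=0$ show that $c(\lambda,K)$ is attained by a power series that continues analytically through the arc. It remains to evaluate the constants.

\subsection{A family of extremal sequences}\label{subfam}
In this subsection and the next, $\lambda=2\pi p/q$, where $p,q$ are coprime positive integers with $2p\le q$. Let $\bar p$ be an inverse of $p$ modulo $q$. Given an integer $N$ with $p\le N\le q-p$, put
\[
Z^+=\{1-N,\dots,p-N\},\qquad Z^-=\{1,\dots,p\},\qquad Z=Z^+\cup Z^-,
\]
\[
\omega_k=C\prod_{l\in Z\setminus\{k\}}\Big|\sin\frac{\pi\bar p(k-l)}{q}\Big|^{-1}\qquad(k\in Z),
\]
where $C>0$ is chosen so that $\sum_{k\in Z}\omega_k=2$. For $1-N\le k\le q-N$, let $d_k=\pm\omega_k$ if $k\in Z^\pm$ and $d_k=0$ otherwise, and let $w_k=\sum_{l=1-N}^kd_l$. Extend $d$ and $w$ with period $q$, and define
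\[
u_n^{(N)}=w_{pn}\qquad(n\in\Z).
\]

\begin{lemma}\label{lemfam}
The weights on each of $Z^+$ and $Z^-$ sum to $1$. We have $0\le w_k\le1$, with $w_k=1$ for $p-N\le k\le0$ and $w_k=0$ for $p\le k\le q-N$. Furthermore,
\begin{gather}
\sum_{k\bmod q}d_k\,e(l\bar pk/q)=0\qquad(|l|<p),\label{eqd}\\
\sum_{n\bmod q}u^{(N)}_ne(ln/q)=\sum_{k\bmod q}w_k\,e(l\bar pk/q)=0\qquad(0<|l|<p).\label{eqw}
\end{gather}
\end{lemma}

\begin{proof}
Let $m_1<\dots<m_{2p}$ be the integers $n\in[1,q]$ with $pn\in Z+q\Z$. The blocks $Z^\pm+jq$ are disjoint and alternate along the line. Each consists of $p$ consecutive integers, so it contains exactly one multiple of $p$. Hence the numbers $d_{pm_i}$ alternate in sign. It follows that, with a sign independent of $i$,
\[
d_{pm_i}=\pm C\prod_{j\ne i}\Big(\sin\frac{\pi(m_i-m_j)}q\Big)^{-1}.
\]
For $|l|<p$, the function $e(lz/q)/\prod_j\sin(\pi(z-m_j)/q)$ has period $q$ and tends to $0$ as $|\Im m\,z|\to\infty$. Its residues in a period strip therefore sum to zero, which is \eqref{eqd}.

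The case $l=0$ shows that each block has weight $1$. This gives the assertions on the values of $w$, and also $w_k-w_{k-1}=d_k$ for all $k$. Finally, multiplying the middle sum in \eqref{eqw} by $1-e(l\bar p/q)\ne0$ produces the sum in \eqref{eqd}.
\end{proof}

We complete the family by setting $u^{(p-1)}=0$ and $u^{(q-p+1)}=1$. The mean value of $u^{(N)}$ is denoted by $\gamma_N$.

\subsection{The comparison argument}\label{subcomp}
Call $n$ an \emph{up-crossing} of a real sequence $D$ if $D_{n-1}\le0<D_n$. The first lemma is the discrete Sturm-Hurwitz theorem.

\begin{lemma}\label{lemSH}
Let $D\not\equiv0$ be real and $L$-periodic, with $\sum_{n\bmod L}D_ne(kn/L)=0$ for $|k|<h$, where $h$ is a positive integer. Then $D$ has at least $h$ up-crossings per period.
\end{lemma}

\begin{proof}
Suppose there are $r$ up-crossings. Then a period contains $2r$ indices $m_i$ such that exactly one of $D_{m_i-1}$, $D_{m_i}$ is positive. The product $T(x)=\pm\prod_i\sin(\pi(x-m_i+\frac12)/L)$ is a trigonometric polynomial of period $L$ and degree $r$ that does not vanish on $\Z$. For a suitable sign, $T(n)D_n\ge0$ for all $n$. Hence $\sum_{n\bmod L}T(n)D_n>0$, which forces $r\ge h$.
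\end{proof}

\begin{lemma}\label{lemper}
Let $v\in\mathcal{A}(\lambda,[-m,M])$ and $0<\eta<1$. For all large integers $\ell$ there is a sequence $\tilde v$ of period $L=\ell q$ such that $\tilde v_0=\eta v_0$, $\Delta\tilde v_n\in[-m,M]$, and $\sum_{n\bmod L}\tilde v_ne(kn/L)=0$ for $|k|<\ell p$.
\end{lemma}

\begin{proof}
Let $J(x)=(\sin\pi x/\pi x)^2$. Then $\sum_jJ(x+j)=1$, the sum $\sum_j|J'(x+j)|$ is bounded, and $\hat J$ is supported in $[-2\pi,2\pi]$. Put $\tilde v_n=\eta\sum_jJ(j+n/L)v_{n+jL}$. Then $\tilde v_0=\eta v_0$ and
\[
\Delta\tilde v_n=\eta\sum_jJ(j+n/L)\Delta v_{n+jL}+O(1/L),
\]
which lies in $[-m,M]$ for large $L$.

Next, $\sum_{n\bmod L}\tilde v_ne(kn/L)=\eta\sum_{n\in\Z}v_nH(n)$, where $H(x)=J(x/L)e(kx/L)$. If $|k|<\ell p$, then $\hat H$ is supported in $[-\lambda,\lambda]$. For $0<\theta<1$, the integrable function $H_\theta(x)=H(\theta x)$ therefore equals $H_\theta*\phi$ for some even $\phi\in\mathcal{S}_{U_\lambda}$. Hence $\sum_nv_nH_\theta(n)=0$, and we let $\theta\to1$ by dominated convergence.
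\end{proof}

\begin{proposition}\label{propcomp}
Let $p-1\le N\le q-p$, and let $u$ be a convex combination of $u^{(N)}$ and $u^{(N+1)}$ whose mean value $\gamma$ lies in $(0,1)$. Let $v^*$ be the $q$-periodic sequence of mean zero with $\Delta v^*=u-\gamma$. Then
\[
c(\lambda,[-\gamma,1-\gamma])=v_0^*.
\]
\end{proposition}

\begin{proof}
By Lemma \ref{lemfam}, $v^*$ is orthogonal to $e(ln/q)$ for $|l|<p$ and belongs to $\mathcal{A}(\lambda,[-\gamma,1-\gamma])$. Suppose that some $v$ in this class has $v_0>v_0^*$. Choose $\eta<1$ with $\eta v_0>v_0^*$, take $\tilde v$ from Lemma \ref{lemper}, and put $D=v^*-\tilde v$. Then $D_0<0$, so $D$ has at least $\ell p$ up-crossings per period by Lemma \ref{lemSH}. Also
\begin{equation}\label{eqsign}
\Delta D_n\ge0\ \text{ if }u_n=1,\qquad\Delta D_n\le0\ \text{ if }u_n=0.
\end{equation}

The $\ell p$ sets $I_j=\{n:-N\le pn-jq<q-N\}$, $0\le j<\ell p$, partition a period of $D$. Write $k=pn-jq$. In increasing order, $I_j$ consists of
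\begin{itemize}
\item one index with $-N\le k<p-N$;
\item the indices with $p-N\le k\le0$, at which $u_n=1$;
\item at most one index with $0<k<p$;
\item the indices with $p\le k<q-N$, at which $u_n=0$.
\end{itemize}
Let $I_j'$ consist of the second group, together with those indices of the first and third groups at which $\Delta D_n>0$. This is a set of consecutive integers. By \eqref{eqsign}, $\Delta D\ge0$ on $I_j'$, and $I_j'$ contains every up-crossing in $I_j$. Hence $I_j$ contains at most one up-crossing.

For $j=0$ we have $k=pn$, so the third group is empty, and $I_0'$ is either empty or ends at $n=0$. Thus $D_n\le D_0<0$ on $I_0'$, and $I_0$ contains no up-crossing. This leaves at most $\ell p-1$ up-crossings per period, a contradiction.
\end{proof}

\subsection{Evaluation of the constants}\label{subeval}
We will twice use the following observation. Suppose that $T(x)=\sum_{k=0}^n\alpha_ke((k-n/2)x/L)$ satisfies $T(0)=1$ and vanishes at $n$ real points $\xi_i$ that are distinct modulo $L$. Then $T(x)=\prod_i\sin(\pi(\xi_i-x)/L)/\sin(\pi\xi_i/L)$. If the zero set is symmetric about the origin, Euler's product for the sine gives
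\begin{equation}\label{eqEuler}
T(x)=\prod_{\xi>0,\ T(\xi)=0}(1-x^2/\xi^2).
\end{equation}

\begin{proposition}\label{propC}
For $0<\lambda\le\pi$ we have $c(\lambda,[-1,1])=\mathfrak{C}(\lambda)$.
\end{proposition}

\begin{proof}
If $\lambda=\pi$, Proposition \ref{propcomp} with $p/q=1/2$ gives the value $1/2$. On the other hand, $\mathcal{X}_\pi=\{1/2\}$ and $P_\pi(1/2)=\pi/4$ by Wallis' product, so $\mathfrak{C}(\pi)=1/2$ as well. Assume from now on that $\lambda<\pi$.

\emph{Step 1: rational approximation.} For large $r$, let $Q=2^r$, $q=2Q$, and let $p$ be the largest odd integer less than $\lambda Q/\pi$. Then $\lambda_r=2\pi p/q$ tends to $\lambda$ from the left and $p\to\infty$.

Take $N=Q$ in Subsection \ref{subfam}. Translation by $Q$ interchanges $Z^+$ and $Z^-$ modulo $q$. Hence $d_{k+Q}=-d_k$ and $w_{k+Q}=1-w_k$, so that $\gamma_Q=1/2$. By Proposition \ref{propcomp}, the periodic sequence $v^{(r)}$ of mean zero with $\Delta v^{(r)}=2u^{(Q)}-1$ satisfies $v_0^{(r)}=c(\lambda_r,[-1,1])$.

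For a probability measure $\nu$ on $[-\lambda/2,\lambda/2]$, define $W_\nu$ by
\[
W_\nu(t)=2\nu((-\infty,t])-1\quad(-\pi/2\le t<\pi/2),\qquad W_\nu(t+\pi)=-W_\nu(t).
\]
Let $\nu_r$ have mass $\omega_k$ at $\frac\pi Q(k-\frac{p+1}2)$ for $1\le k\le p$. Then $2w_k-1=-W_{\nu_r}(\frac\pi Q(k-\frac p2))$, and so
\begin{equation}\label{eqar}
\Delta v_n^{(r)}=-W_{\nu_r}\big(\lambda_r(n-\tfrac12)\big).
\end{equation}

\emph{Step 2: the limit measure.} Let $T_r(x)=\int e^{2ixt}\dd\nu_r(t)$. If $p\nmid j$ and $\xi=\lfloor jQ/p\rfloor+\frac12$, then $l=2\xi p-jq$ satisfies $|l|<p$ and $l\bar p\equiv2\xi\pmod q$. As $2\xi$ is odd and $d_{k+Q}=-d_k$, the identity \eqref{eqd} reduces to $\sum_{k=1}^p\omega_ke(\xi k/Q)=0$. In other words, $T_r(\xi)=0$.

These zeros form a symmetric set with $p-1$ points modulo $Q$. Thus \eqref{eqEuler} gives
\[
T_r(x)=\prod_{j\ge1,\ p\nmid j}\Big(1-\frac{x^2}{(\lfloor jQ/p\rfloor+1/2)^2}\Big).
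\]
We have $\lfloor jQ/p\rfloor\ge j$. For fixed $j$, the number $jQ/p$ tends to $j\pi/\lambda$ from the right, so eventually the two have the same integer part. Hence $T_r\to P_\lambda$ pointwise. By L\'evy's continuity theorem, $\nu_r$ converges weakly to a probability measure $\nu$ on $[-\lambda/2,\lambda/2]$ with $\int e^{2ixt}\dd\nu(t)=P_\lambda(x)$. The Fourier series of $W_\nu$ is therefore
\begin{equation}\label{eqW}
W_\nu(t)\sim\frac2\pi\sum_{x\in\mathcal{X}_\lambda}\frac{P_\lambda(x)}{x}\sin2xt.
\end{equation}

\emph{Step 3: absolute convergence.} If $x\in\mathcal{X}_\lambda$, there is $j\ge0$ with $j\pi/\lambda\le x-\frac12$ and $x+\frac12\le(j+1)\pi/\lambda$. Exactly $j$ positive zeros of $P_\lambda$ are smaller than $x$, so
\begin{equation}\label{eqpos}
(-1)^jP_\lambda(x)>0,\qquad(-1)^j\sin\lambda x\ge\sin(\lambda/2).
\end{equation}
Thus all terms of \eqref{eqW} are positive at $t=\lambda/2$. The Fej\'er means of \eqref{eqW} are at most $1$, whence $\sum|P_\lambda(x)|/x<\infty$.

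It follows that $W_\nu$ has no jumps and equals the sum of \eqref{eqW} everywhere. The distribution functions of the $\nu_r$ then converge uniformly, and so $W_{\nu_r}\to W_\nu$ uniformly.

\emph{Step 4: conclusion.} By \eqref{eqpos}, the series
\[
v_n=\frac1\pi\sum_{x\in\mathcal{X}_\lambda}\frac{P_\lambda(x)}{x\sin\lambda x}\cos(2\lambda xn)
\]
converges absolutely, and its frequencies $\pm2\lambda x$ lie outside $U_\lambda$. By \eqref{eqW}, $\Delta v_n=-W_\nu(\lambda(n-\frac12))$.

The sequences $v^{(r)}$ are uniformly bounded. Any of their pointwise limit points has no spectrum in $U_\lambda$ and, by \eqref{eqar}, has the same differences as $v$. It therefore equals $v$. Left-continuity now gives
\[
c(\lambda,[-1,1])=\lim_{r\to\infty}v_0^{(r)}=v_0=\mathfrak{C}(\lambda).\qedhere
\]
\end{proof}

Together with Subsections \ref{subred} and \ref{subex}, this proves Theorem \ref{thmain}(ii), as well as \eqref{eqps} and its optimality.

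\begin{proof}[Proof of Theorem \ref{thmain}(i)]
We use the best $L^1$ approximant to the sign function \cite[Sect.~2]{Vaaler}, which also appears in \cite{CH1}. It is a real entire function $G$ of exponential type $\pi$, bounded on $\R$, such that $\Phi=\frac12(\operatorname{sgn}-G)$ satisfies $\Phi(x)\sin\pi x\ge0$ and $\|\Phi\|_1=\frac12$. By analyticity, $\Phi\ne0$ a.e.

Put $\Phi_\mu(x)=\Phi(\mu x/\pi)$. Then $it\hat\Phi_\mu(t)=1$ for $|t|>\mu$. If $f\in\mathcal{B}(U,\D)$ and $0<\mu<\lambda$, the function $f-\Phi_\mu*f'$ has no spectrum outside $[-\mu,\mu]$ and none in $(-\lambda,\lambda)$, so it vanishes. Letting $\mu\to\lambda$, we obtain
\[
|f(0)|=\left|\int\Phi_\lambda(x)f'(-x)\dd x\right|\le\frac\pi{2\lambda}.
\]
Equality holds exactly when $f'$ is a unimodular multiple of $\operatorname{sgn}\sin\lambda x$, whose spectrum is the set of odd multiples of $\lambda$. If $U$ contains none of these, the triangular wave belongs to $\mathcal{B}(U,\D)$ and gives equality. Otherwise equality is impossible, and $\kappa(U)<\pi/(2\lambda)$ because the supremum is attained.
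\end{proof}

Finally, $U_\lambda$ contains no odd multiple of $\lambda$ if and only if every $2\pi j/\lambda$ is an even integer, that is, if and only if $\pi/\lambda\in\Z$. This proves the last assertion of Theorem \ref{thps}.

\subsection{Vector-valued functions}
The inequalities \eqref{eqmain} and \eqref{eqps} hold for Banach space valued $\rho$ and $a_n$, with \eqref{eqconv} understood in norm. Indeed, in the proof of Lemma \ref{lemred} choose functionals $e_j^*$ of norm one with $\langle e_j^*,\tau(y_j)\rangle=\|\tau(y_j)\|$, and apply the Arzel\`a-Ascoli theorem to $\langle e_j^*,\tau(\,\cdot+y_j)\rangle$.

For instance, let $A$ be a power bounded operator whose spectrum misses the arc $\{e^{it}:|t|<\lambda\}$. Taking $a_n=A^n$ gives
\[
\limsup_{n\to\infty}\|A^n(I-A)^{-1}\|\le\mathfrak{C}(\lambda)\limsup_{n\to\infty}\|A^n\|.
\]

\section{A generalization to unequal bounds}\label{secgen}

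For $\lambda=2\pi p/q$ as in Subsection \ref{subfam}, put
\[
\beta_N=\frac1q\sum_{n=1}^q\Big(n-\frac{q+1}2\Big)u_n^{(N)}\qquad(p-1\le N\le q-p+1).
\]

\begin{theorem}\label{thgen}
Let $0<m,M<\infty$, and let $\rho$ be real and satisfy the hypotheses of Theorem \ref{thmain} with $U=\delta^{-1}U_\lambda$. If $-m\le\liminf\rho\le\limsup\rho\le M$, then the left side of \eqref{eqmain} is at most $\delta\,c(\lambda,[-m,M])$. Under the same bounds on real coefficients $a_n$ in Theorem \ref{thps}, the left side of \eqref{eqps} is at most $c(\lambda,[-m,M])$. Both bounds are attained.

If $\lambda=2\pi p/q$, the polygonal line through the points $(\gamma_N,\beta_N)$, $p-1\le N\le q-p+1$, is the graph of a function $\varphi$ on $[0,1]$, and
\[
c(\lambda,[-m,M])=(m+M)\,\varphi\Big(\frac m{m+M}\Big).
\]
For other $\lambda$, the constant is the limit of these values as $2\pi p/q\to\lambda^-$.
\end{theorem}

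\begin{proof}
The bounds and their attainment follow from Subsections \ref{subred} and \ref{subex}. In Proposition \ref{propcomp}, summation by parts gives $v_0^*=q^{-1}\sum_{n=1}^qn(u_n-\gamma)$. Hence each point of the polygonal line with abscissa in $(0,1)$ lies on the graph of $\gamma\mapsto c(\lambda,[-\gamma,1-\gamma])$. The line runs from $(0,0)$ to $(1,0)$, so it covers that graph. Homogeneity and left-continuity complete the proof.
\end{proof}

\begin{example}\label{exval}
For $p=1$ we find $\gamma_N=N/q$ and $\beta_N=N(q-N)/(2q)$. Thus $\mathfrak{C}(2\pi/q)$ equals $q/4$ for even $q$ and $(q^2-1)/(4q)$ for odd $q$.

For $p/q=3/8$ and $N=4$ we find $(\omega_1,\omega_2,\omega_3)=(1,\sqrt2,1)/(2+\sqrt2)$. The extremal sequence for $[-1,1]$ has differences $-1,\sqrt2-1,\sqrt2-1,-1$ at $n=1,2,3,4$, and $v_4=-v_0$. This gives $\mathfrak{C}(3\pi/4)=2-\sqrt2$.
\end{example}

\begin{remark}
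The inequalities for a single segment are limiting cases of Theorem \ref{thgen}. By Example \ref{exval}, $c(2\pi/q,[-m,M])\le qmM/(2(m+M))$. Convolution with Fej\'er kernels approximates any $f\in\mathcal{B}((-\lambda,\lambda),[-m,M])$ uniformly by members of this class with compact spectrum. These have no spectrum in $(-\lambda,\lambda)+q\lambda\Z$ when $q$ is large. Lemma \ref{lemsample} with $\delta=2\pi/(q\lambda)$ then yields H\"ormander's inequality \cite{Hor},
\[
|f(0)|\le\frac\pi\lambda\cdot\frac{mM}{m+M}.
\]
By Lemma \ref{lemred}, this bound also holds in the Tauberian setting. For $m=M=1$ it is the constant $\pi/(2\lambda)$ of Theorem \ref{thDV}, and for $m=1$, $M\to\infty$ it tends to the one-sided constant $\pi/\lambda$ of \cite{DV}.
\end{remark}

\section{One-sided Tauberian conditions}\label{secone}

We first solve the extremal problem. Put $c^+(\lambda)=\sup_Mc(\lambda,[-1,M])$.

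\begin{proposition}\label{propK}
For $0<\lambda\le\pi$ we have $c^+(\lambda)=\mathfrak{K}(\lambda)\le\pi/\lambda-1/2$, and the supremum is attained at a finite $M$.
\end{proposition}

\begin{proof}
Suppose first that $\lambda=2\pi p/q$, and take $N=p$ in Subsection \ref{subfam}. The reflection $k\mapsto1-k$ interchanges $Z^+$ and $Z^-$. Hence $w$ and $u^{(p)}$ are even, and $u_0^{(p)}=1$. The sequence $v^*$ of mean zero with $\Delta v^*=u^{(p)}-\gamma_p$ thus satisfies $v_0^*=-v_{-1}^*=(1-\gamma_p)/2$. Applying Proposition \ref{propcomp} to $\theta u^{(p)}$, $0<\theta\le1$, and rescaling, we obtain
\begin{equation}\label{eqKrat}
c^+(\lambda)=\tfrac12(1/\gamma_p-1).
\end{equation}
Pairing $u^{(p)}\ge0$ with the Fej\'er kernel $\sum_{|l|<p}(1-|l|/p)e(ln/q)$ and using \eqref{eqw} gives $p\le q\gamma_p$. Therefore $c^+(\lambda)\le\pi/\lambda-1/2$.

Fix a rational multiple $\lambda_0$ of $\pi$. For $\lambda\ge\lambda_0$, every member of $\mathcal{A}(\lambda,[-1,M])$ is bounded by $c^+(\lambda_0)$, so $c^+(\lambda)=c(\lambda,[-1,2c^+(\lambda_0)])$. Hence the supremum is attained, $c^+$ is left-continuous, and the inequality $c^+(\lambda)\le\pi/\lambda-1/2$ extends to all $\lambda$.

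For $\lambda=\pi$, both $c^+(\pi)$ and $\mathfrak{K}(\pi)=\prod_{n\ge2}(1-n^{-2})$ equal $1/2$. Let now $\lambda<\pi$, take $\lambda_r=2\pi p/q$ as in the proof of Proposition \ref{propC}, and keep $N=p$. Put
\[
S_r(x)=\frac1{q\gamma_p}\sum_{|k|<p}w_ke(kx/q).
\]
Then $S_r(0)=1$. By \eqref{eqw} with $l=xp-jq$, the function $S_r$ vanishes at $x=\lfloor jq/p\rfloor$ and $x=\lfloor jq/p\rfloor+1$ whenever $p\nmid j$. These zeros form a symmetric set with $2p-2$ points modulo $q$. As before, \eqref{eqEuler} gives $S_r\to R_\lambda$ pointwise.

Let $V_r$ be the $2\pi$-periodic step function equal to $w_k/\gamma_p$ for $|t-2\pi k/q|<\pi/q$. These functions are even, non-negative, non-increasing on $[0,\pi]$, and zero on $[\lambda,\pi]$. They are uniformly bounded, by \eqref{eqKrat}. Their Fourier coefficients $S_r(k)\sin(\pi k/q)/(\pi k/q)$ tend to $R_\lambda(k)$. By Helly's theorem, a subsequence converges a.e.\ to a bounded function $V$ with Fourier coefficients $R_\lambda(k)$.

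These coefficients are non-negative, since no integer lies strictly between $n_j$ and $n_j+1$. They are therefore summable, and we may take $V(t)=\sum_{k\in\Z}R_\lambda(k)e^{ikt}$, which is continuous. Monotonicity then shows that $\liminf V_r(t_r)\ge V(t)$ whenever $t_r\to t$.

Pass to a further subsequence along which $V_r(\lambda_rn)=u_n^{(p)}/\gamma_p$ converges for every $n$, say to $\mu_n$. Then $\mu_n\ge V(\lambda n)$, and $\mu_n-1$ has no spectrum in $U_\lambda$. Neither has $V(\lambda n)-1$, because $R_\lambda(k)=0$ whenever $k\ne0$ and $k\lambda\in U_\lambda$. The non-negative sequence $\mu_n-V(\lambda n)$ therefore vanishes. By \eqref{eqKrat} and left-continuity,
\[
c^+(\lambda)=\tfrac12(\mu_0-1)=\tfrac12(V(0)-1)=\mathfrak{K}(\lambda).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thone}]
Let $\tau(x)=\int_0^x\rho(u)\dd u-b$, and let $m>\max\{-\liminf\rho,0\}$, which we may assume to be finite. Then $\tau(x)+mx$ is eventually non-decreasing. Any function with this property, whose Laplace transform converges for $\Re e\,s>0$ and has local pseudofunction boundary behavior near $s=0$, is bounded at infinity \cite[Thm.~3.1]{DV2}.

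Hence $\tau_\varepsilon(x)=\varepsilon^{-1}\int_x^{x+\varepsilon}\tau(u)\dd u$ is Lipschitz. It satisfies \eqref{eqconv}, and its derivative eventually lies in some interval $[-m,M]$. Lemmas \ref{lemred} and \ref{lemsample} and Proposition \ref{propK} give $\limsup|\tau_\varepsilon|\le m\delta\,\mathfrak{K}(\delta\lambda)$. For large $x$ we have
\[
\tau_\varepsilon(x-\varepsilon)-m\varepsilon\le\tau(x)\le\tau_\varepsilon(x)+m\varepsilon .
\]
Letting $\varepsilon\to0$, and then letting $m$ decrease to its lower bound, proves the first inequality.

The inequality for power series follows by applying the case $\delta=1$ to the function $\tau$ in \eqref{eqinterp}. Optimality follows from Subsection \ref{subex}, with $K=[-1,M]$ and $M$ as in Proposition \ref{propK}.
\end{proof}

\end{document}
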